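**Fermat Quotients and Weber's Class Number Problem**

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $h_n$ be the class number of the $n$th layer of the $\mathbb Z_p$-extension of $\mathbb Q$, where $p$ is an odd prime. We show that a prime $\ell$ which is a primitive root modulo $p^2$ and divides some $h_n$ must be $O(\sqrt p\,\log\log 3p)$. We also give a bound for an arbitrary prime $\ell$ in terms of its decomposition field.

2020 *Mathematics Subject Classification*. Primary 11R29; Secondary 11A07, 11M20, 11R18, 11R23.

## 1. Introduction

For an odd prime $p$ and an integer $n\ge0$, denote by $\mathbb B_n$ the subfield of degree $p^n$ of $\mathbb Q(e^{2\pi i/p^{n+1}})$, and by $h_n$ its class number. Weber's class number problem, in its general form, asks whether $h_n$ is always $1$ (see [BPR], [C]). It is classical that $h_{n-1}\mid h_n$ and $p\nmid h_n$. L. C. Washington [W1] proved that the $\ell$-part of $h_n$ is bounded for each prime $\ell\ne p$.

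K. Horie [H1, H2] discovered that $\ell$ divides no $h_n$ once it exceeds a bound depending only on $p$ and the decomposition field of $\ell$. Let $f$ be the order of $\ell$ modulo $p$, let $p^s\,\|\,\ell^f-1$, and put $c=(p-1)p^{s-1}$. T. Morisawa and R. Okazaki [MO1] showed that the condition

$$\ell>\Bigl(\bigl(\sqrt6\,p/2\bigr)^c\,c!\Bigr)^{1/f}\tag{1.1}$$

suffices, and they sharpened this in [MO2]. The basic case is that of a primitive root $\ell$ modulo $p^2$, for which see also [HH]. There the right-hand side of (1.1) has order $p^2$, and we know of no earlier bound that is $o(p)$. Here we bring the bound down to $p^{1/2+o(1)}$.

We write $d_F$ for the absolute value of the discriminant of a number field $F$, and set
$$\Lambda=\log\log 3p .$$
Implied constants are absolute.

**Theorem 1.1.** *There is an absolute constant $C$ with the following property. Let $p$ be an odd prime and $\ell\ne p$ a prime. Let $F$ be the decomposition field of $\ell$ in the field of all $p$-power roots of unity, and let $g=[F:\mathbb Q]$. If*

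$$\ell>\sqrt{d_F}\,\bigl(C\Lambda\sqrt p\,\bigr)^g,\tag{1.2}$$

*then $\ell\nmid h_n$ for every $n$. In particular, this holds if $\ell$ is a primitive root modulo $p^2$ and $\ell>C\Lambda\sqrt p$.*

*Remark.* This does not solve Weber's problem, which remains open. Primes below the bound (1.2) are not treated.

*Example.* Suppose that $\ell$ has order $(p-1)/g$ modulo $p$ and $\ell^{p-1}\not\equiv1\pmod{p^2}$. Then $d_F=p^{g-1}$, so (1.2) reads $\ell>(C\Lambda)^gp^{g-1/2}$. For fixed $g$, the bound (1.1) has order $p^{2g}$.

The theorem applies to many primes $\ell$ that are far smaller than $p$.

**Corollary 1.1.** *Fix $\varepsilon>0$, and let $x\to\infty$ with $x^{1/2+\varepsilon}\le y\le x$. There are at least $(A-o(1))\pi(x)\pi(y)$ pairs of primes $p\le x$, $\ell\le y$ for which $\ell$ divides no class number in the $\mathbb Z_p$-extension of $\mathbb Q$. Here $A=0.3739\ldots$ is Artin's constant.*

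Theorem 1.1 rests on an algebraic inequality and an analytic one. For $n\ge1$ put
$$M_n=\frac1{p^n}\sum_\psi|L(1,\psi)|^2,$$
where $\psi$ runs over the Dirichlet characters modulo $p^{n+1}$ of order $p^n$.

**Theorem 1.2.** *Let $n\ge1$, let $K=\mathbb Q(e^{2\pi i/p^n})$, and let $F$ be a subfield of $K$ of degree $g$. Let $h_n(F)$ be the largest divisor of $h_n/h_{n-1}$ composed of primes $\ell\ne p$ whose decomposition field in $K$ lies in $F$. Then $h_n(F)=m^{[K:F]}$ for a positive integer $m$ with*

$$m\le\sqrt{d_F}\,\bigl(2.1\sqrt{pM_n}\,\bigr)^g.\tag{1.3}$$

**Theorem 1.3.** *For every odd prime $p$ and every $n\ge1$ we have*

$$M_n\ll\Lambda^2.\tag{1.4}$$

*Remark.* The plan behind Theorem 1.2 comes from earlier work. Extracting roots of cyclotomic units with exponents from a small field is Horie's idea, and its combination with the theorems of Minkowski and Schinzel is due to Morisawa and Okazaki. The logarithm of the unit in question is a sum of $(p-1)/2$ terms. Our gain comes from proving square-root cancellation in this sum, in mean square and uniformly in $n$. For mean squares of $L(1,\psi)$ over subgroups of characters to a prime modulus, see [LM].

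Section 2 counts integers with a prescribed Fermat quotient. The results above are proved in Section 3.

## 2. On the congruence $q_p(m)\equiv c\pmod p$

For $p\nmid m$ let $q_p(m)=(m^{p-1}-1)/p$. We use two standard facts. First,
$$q_p(mm')\equiv q_p(m)+q_p(m')\pmod p.$$
Second, for each $c\in\mathbb Z$ the solutions of $q_p(m)\equiv c\pmod p$ form exactly $p-1$ residue classes modulo $p^2$.

The following lemma uses an argument of H. W. Lenstra [L] and A. Granville [G].

**Lemma 2.1.** *Let $c\in\mathbb Z$ and $2\le Y\le p^{3/2}$. The number $\rho$ of primes $r\le Y$ with $r\ne p$ and $q_p(r)\equiv c\pmod p$ satisfies*

$$\rho\ll Y^{3/4}\log 3p.\tag{2.1}$$

*Proof.* The products of $k$ such primes, with repetitions allowed, give $\binom{\rho+k-1}{k}\ge\rho^k/k!$ distinct integers. Each is at most $Y^k$ and has Fermat quotient $kc$ modulo $p$.

If $Y<p$, take the largest $k$ with $Y^k<p^2$. Then $2\le k\ll\log p$ and $(\rho/k)^k\le p$. As $p^2\le Y^{k+1}$, we get
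$$\rho\le kp^{1/k}\le kY^{(k+1)/(2k)}\le kY^{3/4}.$$

If $p\le Y\le p^{3/2}$, take $k=2$. Then $\rho^2/2\le p(Y^2/p^2+1)\le2Y^2/p$, whence $\rho\le2Y/\sqrt p\le2Y^{2/3}$. ∎

**Theorem 2.1.** *Let $c\in\mathbb Z$ and $2\le N\le p^{3/2}$. Then*

$$\#\{1\le m\le N:\ p\nmid m,\ q_p(m)\equiv c\ (\mathrm{mod}\ p)\}\ll N^{1-1/(24\Lambda)}+\frac N{(\log3p)^2}.\tag{2.2}$$

*Proof.* Set $P=(\log3p)^{12}$. For $N\ge P\ge2$, the number of $m\le N$ with no prime factor exceeding $P$ is
$$\ll N\exp\Bigl(-\frac{\log N}{2\log P}\Bigr)$$
by [T, §III.5.1]. The same bound is trivial for $N<P$. This accounts for the first term in (2.2).

Every other $m$ counted in (2.2) has the form $rm'$, where $r>P$ is prime and $m'<N/P$. Given $m'$, we have $r\le N/m'$ and $q_p(r)\equiv c-q_p(m')\pmod p$. By Lemma 2.1 the number of these $m$ is
$$\ll\log3p\sum_{m'<N/P}\Bigl(\frac N{m'}\Bigr)^{3/4}\ll\frac{N\log3p}{P^{1/4}}=\frac N{(\log3p)^2}.$$
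This gives (2.2). ∎

## 3. Proofs of Theorems 1.1–1.3 and Corollary 1.1

Fix $n\ge1$ and put
$$q=p^{n+1},\qquad\Gamma=\{\gamma\in(\mathbb Z/q\mathbb Z)^\times:\gamma^{p-1}=1\},\qquad G=(\mathbb Z/q\mathbb Z)^\times/\Gamma .$$
The group $G$ is cyclic of order $p^n$. We regard its characters as even Dirichlet characters modulo $q$. Those of order $p^n$ have conductor $q$.

*Proof of Theorem 1.3.* For $\psi\in\widehat G$ and $j\ge0$ define
$$A_j(\psi)=\sum_{\substack{2^j\le m<2^{j+1}\\ m<q}}\frac{\psi(m)}m,\qquad a_j=\Bigl(\frac1{p^n}\sum_{\psi\in\widehat G}|A_j(\psi)|^2\Bigr)^{1/2}.$$
If $\psi\ne1$, its partial sums are bounded by $q$, so partial summation gives $L(1,\psi)=\sum_jA_j(\psi)+O(1)$. The triangle inequality now yields

$$\sqrt{M_n}\le\sum_{j\ge0}a_j+O(1).\tag{3.1}$$

By orthogonality, $a_j^2=\sum1/(mm')$. The sum is over the pairs $m,m'\in[2^j,2^{j+1})$ that are less than $q$, are prime to $p$, and satisfy

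$$m^{p-1}\equiv m'^{\,p-1}\pmod q.\tag{3.2}$$

For each $m$ there are at most $p-1$ such $m'$. Hence $a_j^2\le p/2^j$, and the terms of (3.1) with $2^{j+1}>p^{3/2}$ contribute $O(1)$.

Suppose that $2^{j+1}\le p^{3/2}$. Since $p^2\mid q$, (3.2) implies $q_p(m')\equiv q_p(m)\pmod p$. Theorem 2.1 with $N=2^{j+1}$ therefore gives
$$a_j\ll2^{-j/(48\Lambda)}+\frac1{\log3p}.$$
There are $O(\log p)$ such $j$, so these terms contribute $O(\Lambda+1)$. As $\Lambda>3/4$, (1.4) follows. ∎

*Proof of Theorem 1.2.* Let $\zeta=e^{2\pi i/q}$, and identify $G$ with $\mathrm{Gal}(\mathbb B_n/\mathbb Q)$ through $\sigma_t:\zeta\mapsto\zeta^t$. For functions $v:G\to\mathbb C$ put
$$(\sigma_av)(t)=v(at),\qquad\|v\|^2=\frac1{p^n}\sum_{t\in G}|v(t)|^2.$$
To a unit $u$ of $\mathbb B_n$ attach the function $t\mapsto\log|\sigma_tu|$. These functions form a $G$-stable lattice $\mathcal E_n$.

By a theorem of A. Schinzel [Sc], a totally real algebraic integer of degree $d$, other than $0$ and $\pm1$, has Mahler measure at least $((1+\sqrt5)/2)^{d/2}$. The values of any $v\in\mathcal E_n$ sum to zero. Therefore every nonzero $v\in\mathcal E_n$ satisfies

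$$\|v\|\ge\frac1{p^n}\sum_{t\in G}|v(t)|\ge\log\frac{1+\sqrt5}2>\frac1{2.1}.\tag{3.3}$$

Next we recall the index of the cyclotomic units. Set
$$w_n(t)=\frac12\sum_{\gamma\in\Gamma}\log|1-\zeta^{2\gamma t}|.$$
For $p\nmid a$, the norm of the unit $(\zeta^a-\zeta^{-a})/(\zeta-\zeta^{-1})$ from $\mathbb Q(\zeta+\zeta^{-1})$ to $\mathbb B_n$ has attached function $(\sigma_a-1)w_n$. Thus $\mathcal C_n=Iw_n$ lies in $\mathcal E_n$, where $I$ is the augmentation ideal of $\mathbb Z[G]$.

If $k>1$ divides $q$ and $p\nmid b$, then

$$\prod_{\substack{a\bmod q\\ a\equiv b\ (\mathrm{mod}\ k)}}(1-\zeta^a)=1-e^{2\pi ib/k}.\tag{3.4}$$

Let $\psi\in\widehat G$ be nontrivial, with conductor $f_\psi$. By (3.4) and Dirichlet's formula for $L(1,\psi)$ [W2, Theorem 4.9],

$$\Bigl|\sum_{t\in G}\psi(t)w_n(t)\Bigr|=\frac12\sqrt{f_\psi}\,|L(1,\psi)|.\tag{3.5}$$

By the group determinant formula [W2, Lemma 5.26], the product of (3.5) over all $\psi\ne1$ equals $|\det(w_n(at)-w_n(t))_{a,t\ne1}|$. By the class number formula, the same product is $h_n$ times the regulator of $\mathbb B_n$. Consequently

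$$[\mathcal E_n:\mathcal C_n]=h_n.\tag{3.6}$$

Let $\tau\in G$ have order $p$, and put
$$\nu=1+\tau+\cdots+\tau^{p-1},\qquad e=1-\nu/p,\qquad z=(\tau-1)w_n\in\mathcal C_n.$$
The idempotent $e$ projects onto the span of the characters of order $p^n$, and $ez=z$. These characters are orthonormal. So (3.5) shows that $z\ne0$ and

$$\|z\|^2=\sum_{\operatorname{ord}\psi=p^n}|\psi(\tau)-1|^2\,\frac{q\,|L(1,\psi)|^2}{4p^{2n}}\le pM_n.\tag{3.7}$$

Fix a character $\psi_0$ of order $p^n$. It identifies $e\mathbb Q[G]$ with $K$, and $e\mathbb Z[G]$ with the ring of integers $O_K$. An element $\alpha\in K$ then acts on each character of order $p^n$ as multiplication by a conjugate of $\alpha$. Hence

$$\|\alpha z\|\le\|z\|\max_{\iota:K\to\mathbb C}|\iota(\alpha)|.\tag{3.8}$$

By (3.6) we have $e(\mathcal E_n\otimes\mathbb Q)=Kz$. The set $\{\alpha\in K:\alpha z\in\mathcal E_n\}$ is a finitely generated $O_K$-module containing $O_K$. It is therefore $\mathfrak a^{-1}$ for some integral ideal $\mathfrak a$ of $K$.

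We claim that $N\mathfrak a$ and $h_n/h_{n-1}$ have the same $\ell$-part for each prime $\ell\ne p$. To see this, tensor all modules with $\mathbb Z_{(\ell)}$, so that $e$ acts on them. View $\mathcal E_{n-1}$ inside $\mathcal E_n$, with $\mathcal E_0=\mathcal C_0=0$.

Since $p\mathcal E_{n-1}\subseteq\nu\mathcal E_n\subseteq\mathcal E_{n-1}$, we get $(1-e)\mathcal E_n=\mathcal E_{n-1}$. From (3.4) we get $\nu\mathcal C_n=\mathcal C_{n-1}$, and so $(1-e)\mathcal C_n=\mathcal C_{n-1}$. On the other component, $e\mathcal E_n=\mathcal E_n\cap Kz=\mathfrak a^{-1}z$. Also $e\mathcal C_n=O_Kz$, because $\psi_0(\tau)-1$ is a unit at $\ell$. The claim now follows from (3.6) for $n$ and $n-1$.

Suppose that the decomposition field of $\ell\ne p$ in $K$ lies in $F$. Then every prime of $F$ above $\ell$ stays prime in $K$. So the part of $\mathfrak a$ supported above all such $\ell$ is $\mathfrak bO_K$ for an integral ideal $\mathfrak b$ of $F$. With $m=N\mathfrak b$, the claim gives $h_n(F)=m^{[K:F]}$.

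By Minkowski's theorem, $\mathfrak b^{-1}$ contains some $\alpha\ne0$ all of whose conjugates have absolute value at most $(\sqrt{d_F}/m)^{1/g}$. As $\mathfrak b^{-1}\subseteq\mathfrak a^{-1}$, the function $\alpha z$ is a nonzero element of $\mathcal E_n$. Now (3.3), (3.7) and (3.8) yield
$$\frac1{2.1}\le\|\alpha z\|\le\Bigl(\frac{\sqrt{d_F}}m\Bigr)^{1/g}\sqrt{pM_n},$$
which is (1.3). ∎

*Proof of Theorem 1.1.* By Theorem 1.3 there is an absolute constant $C\ge1$ with $2.1\sqrt{M_n}\le C\Lambda$ for all $p$ and $n$. Note that $C\Lambda\sqrt p>1$.

Assume that $\ell$ divides some $h_n$, and take the least such $n$. Then $n\ge1$ and $\ell\mid h_n/h_{n-1}$. The decomposition field of $\ell$ in $K=\mathbb Q(e^{2\pi i/p^n})$ is $F'=F\cap K$. Apply Theorem 1.2 to $F'$. Since $\ell\mid h_n(F')$, we have $\ell\mid m$, and thus
$$\ell\le\sqrt{d_{F'}}\,\bigl(C\Lambda\sqrt p\,\bigr)^{[F':\mathbb Q]}\le\sqrt{d_F}\,\bigl(C\Lambda\sqrt p\,\bigr)^g.$$
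This contradicts (1.2).

A primitive root modulo $p^2$ is a primitive root modulo every power of $p$. For such $\ell$ we have $F=\mathbb Q$, which gives the last assertion. ∎

*Proof of Corollary 1.1.* The indicator function of the primitive roots modulo $p$ is
$$\frac{\varphi(p-1)}{p-1}\sum_{\chi\bmod p}\beta_\chi\,\chi,\qquad\text{where }\beta_\chi=\frac{\mu(\operatorname{ord}\chi)}{\varphi(\operatorname{ord}\chi)}.$$
Sum it over the primes $\ell\le y$ and the odd primes $p\le x$. By [St, Lemma 1] we have $\sum_{p\le x}\varphi(p-1)/(p-1)\sim A\pi(x)$. So the principal characters contribute $(A+o(1))\pi(x)\pi(y)$.

Put $T(\chi)=\sum_{\ell\le y}\chi(\ell)$. The multiplicative large sieve inequality [IK, Theorem 7.13], applied to $T(\chi)^2$, gives
$$\sum_{p\le x}\ \sum_{\chi\ne1}|T(\chi)|^4\ll(x^2+y^2)y^2\ll x^2y^2.$$
Moreover,
$$\sum_{p\le x}\sum_\chi|\beta_\chi|^{4/3}\le\sum_{p\le x}\ \sum_{d\mid p-1}1\ll x\log x.$$
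By Hölder's inequality the nonprincipal characters contribute $O(x^{5/4}y^{1/2}\log x)$, which is $o(\pi(x)\pi(y))$. Hence $\ell$ is a primitive root modulo $p$ for $(A+o(1))\pi(x)\pi(y)$ pairs.

Discard the pairs with $p<x^{2/3}$ or $\ell\le C\sqrt x\log\log3x$. For each remaining $p$ we have $y\le p^{3/2}$, so by Lemma 2.1 only $O(y^{3/4}\log x)$ primes $\ell\le y$ satisfy $\ell^{p-1}\equiv1\pmod{p^2}$. Discard these pairs too. In all, $o(\pi(x)\pi(y))$ pairs have been removed.

In each surviving pair, $\ell$ is a primitive root modulo $p^2$ and exceeds $C\Lambda\sqrt p$. Theorem 1.1 completes the proof. ∎
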